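\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\grad}{grad}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}

\begin{document}

\title[Local Poisson structures of Riemann type equations]{Local Poisson structures and Liouville integrability of the periodic generalized Riemann type equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $D_t^Nu=0$ on smooth periodic functions, for every $N\ge2$ and every smooth characteristic velocity. We construct compatible nondegenerate Poisson operators depending on a function of one variable. They are differential operators, and they are regular on an open dense invariant set of periodic data. We prove Liouville integrability at generic points of this set by giving a complete family of integrals in involution. For the velocity $u$ we show that an exceptional set is unavoidable when $N\ge3$. We also show that an invertible Hamiltonian operator of order zero, regular wherever $D_t^{N-1}u\neq0$, exists if and only if $N=2$ or $N=6$.
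\end{abstract}

\maketitle

\section{Introduction}

Riemann's method of characteristics takes its simplest form when all components of a hydrodynamical system travel with the same velocity. A much studied example, proposed by Holm and Pavlov, is the generalized Riemann type equation
\begin{equation}\label{eq}
D_t^Nu=0,\qquad D_t:=\partial/\partial t+a\,\partial/\partial x ,
\end{equation}
with $a=u$. Put $u_j:=D_t^ju$ and $\hat u:=(u_0,\dots,u_{N-1})^\intercal$. We take $N\ge2$ and allow $a=a(\hat u)$ to be any smooth function on $\R^N$. Then \eqref{eq} is the dynamical system
\begin{equation}\label{sys}
\hat u_t=K[\hat u]:=S\hat u-a(\hat u)\hat u_x,\qquad S\hat u:=(u_1,\dots,u_{N-1},0)^\intercal,
\end{equation}
on $\M:=C^\infty(\R/2\pi\mathbb Z;\R^N)$. Throughout, $w:=u_{N-2}$ and $z:=u_{N-1}$.

For $N=2$ and $a=u$ this is the Gurevich--Zybin system, whose bi-Hamiltonian structure is described in \cite{BD,Pav}. Pavlov \cite{Pav} found infinitely many local Hamiltonian structures for it by taking $z$ as the independent variable. Popowicz and Prykarpatsky \cite{PP} obtained non-polynomial conservation laws, Lax representations and Hamiltonian structures for $N=2,3,4$. They also asserted, without proof, that \eqref{sys} is bi-Hamiltonian for every $N$ and every $a$. For $a=u$, Lax representations for all $N$ were later given in \cite{Pop,PAPP}, and conserved densities containing arbitrary functions in \cite{G1,G2}. Compatible pairs of operators are computed in \cite{PAPP} for $N\le4$.

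Two difficulties remain on the periodic phase space. First, the closed formulas in \cite{PP,PAPP} for $N\ge3$ either contain $\partial^{-1}$, or describe the inverse operator and have $z_x$ in their denominators. The former require zero mean constraints. The latter are singular at \emph{every} point of $\M$, since $z_x$ vanishes somewhere on each period. For the same reason $z$ cannot be used as a coordinate. Second, these works do not show that the commuting integrals form a complete family.

We resolve both difficulties for all $N$ and all $a$. Section 2 introduces a local substitution that straightens the flow on an open dense set $\M_0\subset\M$. Section 3 uses it to construct compatible local Poisson operators on $\M_0$ (Theorem \ref{ham}). Section 4 proves Liouville integrability (Theorem \ref{liou}). Section 5 examines, for $a=u$, how far the domain of such operators can be enlarged (Theorems \ref{rest} and \ref{six}).

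The general tools are known. We use Dirac's treatment of first class constraints \cite{Dir}, the Gardner bracket \cite{Gar}, and a field version of the compatible brackets on cotangent bundles studied in \cite{IMM}. The existence part of Theorem \ref{six} uses the symplectic forms on spaces of curves due to Marsden and Weinstein \cite{MW} and Movshev \cite{Mov}; see also \cite{LL}.

A \emph{local functional} is the integral over a period of a smooth function of $x$ (periodic), $\hat u$, and finitely many derivatives of $\hat u$. A skew-adjoint operator $\vartheta$ is \emph{Poisson} if the bracket $\{F,G\}=\int\grad F\cdot\vartheta\grad G\,dx$ satisfies the Jacobi identity. All integrals without limits are over one period.

\section{The Riemann type equation at arbitrary $N$: advected variables and non-polynomial conservation laws}

By a \emph{loop} we mean a smooth map $\gamma=(x,\hat u):\R\to\R^{N+1}$ with $\hat u$ being $2\pi$-periodic and $x(\sigma+2\pi)=x(\sigma)+2\pi$. A prime denotes $d/d\sigma$. Let $\mathcal D$ be the group of increasing diffeomorphisms of $\R$ that commute with the shift by $2\pi$. Each $\mathcal D$-orbit of loops with $x'>0$ contains exactly one loop with $x=\sigma$, so these orbits are the points of $\M$. Under this identification \eqref{sys} is induced by the characteristic flow
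\begin{equation}\label{flow}
x\mapsto x+\int_0^ta(e^{sS}\hat u)\,ds,\qquad \hat u\mapsto e^{tS}\hat u .
\end{equation}
This flow fixes $z$ and sends $w$ to $w+tz$. We call a quantity \emph{advected} if it is unchanged by \eqref{flow} at fixed $\sigma$.

Both $w/z$ and $w'/z'$ increase by $t$ under the flow, but neither is defined on a whole generic loop. We therefore average them with advected weights. Put
\begin{equation}\label{tau}
m:=zw'-wz',\qquad \Delta:=z'^2+m^2z^2,\qquad \tau:=\frac{z'w'+m^2zw}{\Delta}.
\end{equation}
On loops with $\Delta>0$ everywhere, define $c=(c_0,\dots,c_{N-3})$ and $y$ by
\begin{equation}\label{sub}
(c,\,w-\tau z,\,z)^\intercal=e^{-\tau S}\hat u,\qquad y:=x-\int_0^\tau a(e^{-sS}\hat u)\,ds .
\end{equation}
For $N=2$ the vector $c$ is absent.

\begin{lemma}\label{straight}
The substitution $(x,\hat u)\mapsto(y,c,w,z)$ is a $\mathcal D$-equivariant bijection of the set of loops with $\Delta>0$ onto itself. It and its inverse are given by smooth functions of the fields and of $w',z'$. It transforms \eqref{flow} into
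\begin{equation}\label{lin}
w_t=z,\qquad y_t=z_t=0,\qquad c_t=0 .
\end{equation}
\end{lemma}

\begin{proof}
The function $\tau$ is homogeneous of degree zero in $(w',z')$, which gives equivariance. It depends only on $w,z,w',z'$. Hence the inverse is
\[
\hat u=e^{\tau S}(c,\,w-\tau z,\,z)^\intercal,\qquad x=y+\int_0^\tau a(e^{-sS}\hat u)\,ds .
\]
The quantities $m$ and $\Delta$ are advected, and the numerator of $\tau$ increases by $t\Delta$. So $\tau\mapsto\tau+t$, and $e^{-\tau S}\hat u$ is advected. Finally, $y$ is sent to
\[
x+\int_0^ta(e^{sS}\hat u)\,ds-\int_{-\tau}^{t}a(e^{sS}\hat u)\,ds=y .\qedhere
\]
\end{proof}

\begin{example}
For $N=3$ and $a=u$ we have
\[
c_0=u-\tau w+\tau^2z/2,\qquad y=x-\tau u+\tau^2w/2-\tau^3z/6 .
\]
These are first integrals of the characteristic equations used in \cite{PP}, with the time replaced by the local function $\tau$.
\end{example}

Put $h:=(y'^2+z'^2)^{1/2}$. Let $\M_0\subset\M$ be the set on which $\Delta>0$ and $h>0$ everywhere. This is a condition on the $2$-jet of $\hat u$. On $\M_0$ the map $(y\bmod2\pi,z)$ is an immersed closed curve in a cylinder. Let $\M_1\subset\M_0$ be the set on which all multiple points of this curve are transversal double points.

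\begin{lemma}\label{dense}
The sets $\M_0$ and $\M_1$ are open and dense in $\M$. A solution of \eqref{sys} starting in either set stays there as long as it is smooth.
\end{lemma}

\begin{proof}
Invariance follows from \eqref{lin} and the fact that $\Delta$ is advected. Clearly $\M_0$ is open. To prove density, first perturb $z$ so that it has finitely many critical points and $z\ne0$ at each of them. Then perturb $w$ so that $w'\neq0$ at these points. Now $\Delta>0$. Pass to the variables $(y,c,w,z)$ and perturb $y$ so that $y'\neq0$ at the same points. Now $h>0$. Curves with only transversal double points are open and dense among immersed closed curves in a surface \cite{Whi}, so a further perturbation of $(y,z)$ gives a point of $\M_1$. The inverse substitution is continuous, and small perturbations preserve $x'>0$.
\end{proof}

The vector
\[
W:=(y\bmod2\pi,\ z,\ y'/h,\ z'/h,\ c,\ w-\tau z,\ \tau'/h)
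\]
is advected and independent of the parametrization. It gives a family of non-polynomial conservation laws that distinguishes trajectories.

\begin{proposition}
For every smooth function $\Phi$, the functional $\int\Phi(W)h\,dx$ is conserved on $\M_0$. If all these functionals take the same values at two points of $\M_1$, then the corresponding loops differ by the flow \eqref{flow} and a reparametrization.
\end{proposition}

\begin{proof}
The form $h\,d\sigma$ is advected and independent of the parametrization, which gives conservation. On $\M_1$ the first four components of $W$ embed the circle. The functionals determine the image under $W$ of the measure $h\,d\sigma$, and therefore the embedded circle itself. Thus, after a reparametrization, the two loops have the same $W$ and the same $y$. They then have the same $h$ and $\tau'$. So their functions $\tau$ differ by a constant $t$, and their functions $w$ differ by $tz$. Now apply Lemma \ref{straight}.
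\end{proof}

\section{The Riemann type equation at arbitrary $N$: local bi-Hamiltonian structure}

The function $y$ need not be monotone, so it cannot serve as an independent variable either. We keep the parameter $\sigma$ free and remove it by reduction.

Write $N=2n+2+\varepsilon$ with $\varepsilon\in\{0,1\}$. Rename the components of $c$ as $q_1,\dots,q_n$, $p_1,\dots,p_n$ and, if $\varepsilon=1$, $r$. When $N$ is even, all terms below that contain $r$ or $R$ are omitted. Consider the fields
\[
Q=(y,z,q_1,\dots,q_n),\qquad \Pi=(\Pi_y,\Pi_z,\Pi_1,\dots,\Pi_n),\qquad R .
\]
All are periodic except $y$, which increases by $2\pi$ over a period. The group $\mathcal D$ acts on $Q$ as on scalars, and on $\Pi$ and $R$ as on densities. Where $h>0$, put
\begin{equation}\label{down}
w=\frac{z'\Pi_y-y'\Pi_z}{h^2},\qquad p_i=\frac{\Pi_i}{h},\qquad r=\frac Rh,\qquad C=\Pi\cdot Q'+\frac{R^2}2 .
\end{equation}
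These formulas are inverted by $\Pi_i=hp_i$, $R=hr$ and
\begin{equation}\label{up}
(\Pi_y,\Pi_z)=w\,(z',-y')+\Big(C-\sum_i\Pi_iq_i'-\frac{R^2}2\Big)\frac{(y',z')}{h^2}.
\end{equation}

Let $\E$ be the open set of fields $(Q,\Pi,R)$ for which $h>0$ and $(y,c,w,z)$ corresponds, by Lemma \ref{straight}, to a loop with $x'>0$. Let $\E_0\subset\E$ be given by $C=0$. Forgetting $C$ and the parametrization defines a $\mathcal D$-invariant map $\pi:\E\to\M_0$. Setting $x=\sigma$ and $C=0$ defines a section $\iota:\M_0\to\E_0$, which meets each $\mathcal D$-orbit in $\E_0$ exactly once. If $F$ is a local functional on $\M_0$, then $\hat F:=F\circ\pi$ is an invariant local functional on $\E$.

Let $I$ be the linearization of $\iota$ at $\hat u$, and $L$ the linearization of $\pi$ at $\iota(\hat u)$. Explicitly,
\[
L(\delta Q,\delta\Pi,\delta R)=\delta\hat u-\hat u_x\,\delta x,
\]
where $\delta\hat u$ and $\delta x$ are obtained by linearizing \eqref{down} and the inverse of \eqref{sub}. Thus $I$ and $L$ are differential operators, and $LI=1$. Their coefficients do not contain $x$ explicitly, because $y$ enters the formulas only additively or through its derivatives.

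For a smooth function $f=f(z)$, define a differential operator $J_f$ on $\E$ by the bracket
\begin{equation}\label{br}
\begin{split}
\{F,G\}^\E_f=\int\Big[&f\,(F_Q\cdot G_\Pi-F_\Pi\cdot G_Q)+f_z\big(e(F)G_{\Pi_z}-e(G)F_{\Pi_z}\big)\\
&+fF_R(G_R)'+\tfrac12f_zz'F_RG_R\Big]d\sigma .
\end{split}
\end{equation}
Here subscripts on $F$ and $G$ denote variational derivatives, and $e(F):=\Pi\cdot F_\Pi+\frac12RF_R$. Evaluating $J_f$ at $\iota(\hat u)$, we put
\begin{equation}\label{theta}
\vartheta_f:=L\,J_f\,L^*,\qquad H[g]:=\int g(z)\,y_x\,dx .
\end{equation}

\begin{theorem}\label{ham}
Let $N\ge2$ and let $a$ be any smooth function. The $\vartheta_f$ are differential operators whose coefficients are smooth, $x$-independent functions on the jets with $\Delta>0$ and $h>0$. On $\M_0$ they have the following properties.
\begin{enumerate}
\item[(a)] The map $f\mapsto\vartheta_f$ is linear and injective, and every $\vartheta_f$ is Poisson. In particular, they are pairwise compatible.
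\item[(b)] $K=\vartheta_f\grad H[g]$ whenever $fg_z=z$. With $H_k:=H[z^k/k]$, $k\ge1$, one has
\[
K=\vartheta_1\grad H_2=\vartheta_z\grad H_1,\qquad \vartheta_1\grad H_{k+1}=\vartheta_z\grad H_k .
\]
\item[(c)] Let $f>0$. If $N$ is even, $\vartheta_f$ has an inverse which is a differential operator. If $N$ is odd, the kernel of $\vartheta_f$ on periodic covectors is one-dimensional at every point. It is spanned by the gradient of the Casimir functional $Z:=\int rhf^{-1/2}dx$.
\end{enumerate}
\end{theorem}

\begin{proof}
The statement about the coefficients follows from the construction. The bracket of $\vartheta_f$ is
\begin{equation}\label{red}
\{F,G\}_f=\{\hat F,\hat G\}^\E_f\circ\iota .
\end{equation}

\emph{Canonical variables.} Let $f>0$, and put $\tilde\Pi=\Pi/f$ and $\tilde R=R/\sqrt f$. In the variables $(Q,\tilde\Pi,\tilde R)$ the variational derivatives of $F$ are $fF_\Pi$ for $\tilde\Pi$, $\sqrt fF_R$ for $\tilde R$, and $F_Q$ for $Q$, with $(f_z/f)e(F)$ added to the $z$-component. Substituting these shows that \eqref{br} is the bracket of the constant Poisson operator
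\begin{equation}\label{J}
J(\zeta_Q,\zeta_\Pi,\zeta_R)=(\zeta_\Pi,\,-\zeta_Q,\,\zeta_R')
\end{equation}
in the variables $(Q,\tilde\Pi,\tilde R)$. Whenever $f>0$ we work in these variables, and express $I$ and $L$ in them. The bracket is $\mathcal D$-invariant, since $\tilde\Pi$ and $\tilde R$ are densities.

For a periodic function $\xi$ put
\[
C[\xi]:=\int\xi\,(C/f)\,d\sigma=\int\xi\,(\tilde\Pi\cdot Q'+\tilde R^2/2)\,d\sigma .
\]
Then
\[
J\grad C[\xi]=\big(\xi Q',(\xi\tilde\Pi)',(\xi\tilde R)'\big)=:Y_\xi ,
\]
which is the infinitesimal action of $\mathcal D$. We shall use two facts.
\begin{enumerate}
\item[(i)] If a covector $\hat\zeta$ at a point of $\E_0$ annihilates all $Y_\xi$, then $J\hat\zeta$ is tangent to $\E_0$. Indeed, $dC[\xi](J\hat\zeta)=-\hat\zeta(Y_\xi)=0$. This applies to $\hat\zeta=L^*\zeta$ for every covector $\zeta$ on $\M_0$.
\item[(ii)] Every vector $Y$ tangent to $\E_0$ at $\iota(\hat u)$ has the form $ILY+Y_\xi$. Indeed, $\E_0$ is a space of loops $(x,\hat u)$, and one takes $\xi=\delta x$.
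\end{enumerate}

\emph{Proof of (b).} We have $\hat H[g]=\int g(z)y'\,d\sigma$. Its only nonzero variational derivatives are $-g_zz'$ with respect to $y$ and $g_zy'$ with respect to $z$. By \eqref{br}, for any $f$, its Hamiltonian field is
\[
(\dot\Pi_y,\dot\Pi_z)=fg_z\,(z',-y'),
\]
with all other fields fixed. By \eqref{down} this says that
\begin{equation}\label{wdot}
\dot w=fg_z,\qquad \dot y=\dot z=0,\qquad \dot c=0,\qquad\dot C=0 .
\end{equation}
Comparing with \eqref{lin} gives all the assertions of (b).

\emph{Proof of (a).} Linearity is visible in \eqref{br}. Since $h>0$, the field \eqref{wdot} is a reparametrization only if it vanishes. Taking $g=z$ gives injectivity.

Let $f>0$. The functional $\{\hat F,\hat G\}^\E_f$ is $\mathcal D$-invariant, so by \eqref{red} it coincides on $\E_0$ with $\{F,G\}_f\circ\pi$. By (i), the Hamiltonian field of any $\hat H$ is tangent to $\E_0$. Hence
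\[
\{\{F,G\}_f,H\}_f=\{\{\hat F,\hat G\}_f^\E,\hat H\}_f^\E\circ\iota ,
\]
and the Jacobi identity descends from \eqref{J}.

Now let $f$ be arbitrary and fix $\hat u$. For large $\lambda$ we have $f+\lambda>0$ near the range of $z$. The Jacobi expression of $\vartheta_f+\lambda\vartheta_1$ at $\hat u$ is a polynomial in $\lambda$ that vanishes for all large $\lambda$. It therefore vanishes at $\lambda=0$.

\emph{Proof of (c).} For a covector $\zeta$, facts (i) and (ii) give
\begin{equation}\label{key}
JL^*\zeta=I\vartheta_f\zeta+J\grad C[\xi]
\end{equation}
for some $\xi$. Also $I^*L^*=1$, and $I^*\grad C[\xi]=0$ because $C\circ\iota=0$.

If $N$ is even, $J$ is an invertible matrix. Applying $I^*J^{-1}$ to \eqref{key} gives $(I^*J^{-1}I)\vartheta_f=1$. Taking adjoints shows that the differential operator $I^*J^{-1}I$ is also a right inverse.

If $N$ is odd, the kernel of $J$ is spanned by the gradient of $\hat Z=\int\tilde R\,d\sigma$. So $\vartheta_f\grad Z=0$. Moreover $\grad Z\ne0$, as one sees by varying $r$. Conversely, if $\vartheta_f\zeta=0$, then \eqref{key} shows that $L^*\zeta-\grad C[\xi]$ is a constant multiple of $\grad\hat Z$. Applying $I^*$ shows that $\zeta$ is the same multiple of $\grad Z$.
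\end{proof}

\section{The Riemann type equation at arbitrary $N$: complete integrability}

Let $\mathcal F$ be a family of functionals in involution with respect to $\vartheta$. At a point $\hat u$, let $T:=\bigcap_{F\in\mathcal F}\ker dF$. We call $\mathcal F$ \emph{complete} at $\hat u$ if
\[
\vartheta\zeta\in T\quad\Longrightarrow\quad\zeta|_T=0
\]
for every smooth covector $\zeta$. In words, a covector that commutes with all $dF$ already lies in their closed linear span. In finite dimensions this says that the $dF$ span a maximal isotropic subspace, which is Liouville's condition.

Fix $f>0$. For each smooth one-form $\alpha$ on $(\R/2\pi\mathbb Z)\times\R^{n+1}$ define the local functional
\[
A_\alpha:=\int Q^*\alpha .
\]
Its density depends on $x$ periodically, through $y$. The Hamiltonians $H[g]$ correspond to $\alpha=g(z)\,dy$. For odd $N$ we also need
\[
\theta(\sigma):=2\pi\,\frac{\int_0^\sigma h\,d\sigma}{\int h\,d\sigma},\qquad R_k:=\int\tilde R\,e^{-ik\theta}d\sigma,\qquad B_k:=|R_k|^2\quad(k\ge1).
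\]
A reparametrization multiplies $R_k$ by a phase, so $B_k$ is a functional on $\M_0$.

The functional $B_k$ is not local, but its gradient is smooth. Indeed, its variation through $\theta$ is $\int\psi\,\delta\theta\,d\sigma$, where $\psi=2\operatorname{Re}(-ik\overline{R_k}\tilde Re^{-ik\theta})$. This function has zero mean, so $\psi=\Psi'$ with $\Psi$ periodic. The variation equals $-\int\Psi\,\delta(\theta')\,d\sigma$, and $\theta'=2\pi h/\int h\,d\sigma$ has a smooth gradient.

Let $\mathcal F$ consist of all $A_\alpha$ and, for odd $N$, also of $Z$ and all $B_k$.

\begin{theorem}\label{liou}
Let $N\ge2$, let $a$ be smooth, and let $f>0$. The functionals of $\mathcal F$ are conserved by \eqref{sys} and are in involution with respect to $\vartheta_f$.

If $N$ is even, $\mathcal F$ is complete at every point of the open dense set $\M_1$. If $N$ is odd, it is complete at every point of $\M_1$ at which $B_k\ne0$ for all $k\ge1$. These points form an invariant dense $G_\delta$ subset of $\M$.
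\end{theorem}

\begin{proof}
The functionals depend only on $Q$ and $\tilde R$, which are advected. Hence they are conserved. By \eqref{J}, the bracket of two of them is $\int F_{\tilde R}\,dG_{\tilde R}$. The derivative with respect to $\tilde R$ is zero for $A_\alpha$, is constant for $Z$, and is a combination of $\cos k\theta$ and $\sin k\theta$ for $B_k$. So all the brackets vanish.

For fixed $Q$, the number $R_k$ is a nonzero linear functional of $r$. Thus each condition $B_k\ne0$ is open and dense, and Baire's theorem gives the last assertion.

To prove completeness, we first claim that a vector $Y$ tangent to $\E_0$ over a point of $\M_1$ annihilates all $dA_\alpha$ only if $\delta Q=\xi Q'$ for a smooth function $\xi$. We have
\[
dA_\alpha(Y)=\int d\alpha(\delta Q,Q')\,d\sigma .
\]
All but finitely many points of the curve $Q$ have a neighbourhood that meets the curve in a single embedded arc. Let $\nu$ be a conormal field with small support on such an arc. Choose a function $\varphi$ supported in the neighbourhood, vanishing on the curve, with $d\varphi=\nu$ along it. Taking $\alpha=\varphi\,dQ^j$ gives $\int\nu(\delta Q)(Q^j)'\,d\sigma=0$ for all $j$ and $\nu$. Hence $\delta Q$ is parallel to $Q'$ on a dense set, and so everywhere. Since $Q'\ne0$, the claim follows.

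Now suppose that $\vartheta_f\zeta\in T$. By \eqref{key}, the vector $JL^*\zeta$ is tangent to $\E_0$ and annihilates all $d\hat F$, $F\in\mathcal F$. By the claim, its $Q$-component is $\xi Q'$ for some $\xi$. Put
\[
\hat\zeta=(\zeta_Q,\zeta_\Pi,\zeta_R):=L^*\zeta-\grad C[\xi].
\]
Then $\zeta_\Pi=0$, the vector $J\hat\zeta=(0,-\zeta_Q,\zeta_R')$ annihilates all $d\hat F$, and $\hat\zeta=L^*\zeta$ on vectors tangent to $\E_0$.

Take any $v\in T$. Subtracting a suitable $Y_{\xi_1}$ from $Iv$, we obtain a vector $Y=(0,\delta\tilde\Pi,\delta\tilde R)$ tangent to $\E_0$ with $LY=v$. Therefore
\begin{equation}\label{pair}
\zeta(v)=\hat\zeta(Y)=\int\zeta_R\,\delta\tilde R\,d\sigma .
\end{equation}
For even $N$ the right side is absent, and the proof is finished.

For odd $N$ write $\zeta_R=\sum_{k\in\mathbb Z}\zeta_ke^{ik\theta}$. Along $J\hat\zeta$ the function $\theta$ does not vary, and $R_k$ varies by $2\pi ik\zeta_k$. So $dB_k(J\hat\zeta)=0$ means that $\overline{R_k}\zeta_k$ is real. As $R_k\neq0$, we get $\zeta_k=\lambda_kR_k$ with real $\lambda_k$, for $k\ge1$. Then \eqref{pair} becomes
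\[
\zeta(v)=\zeta_0\,dZ(v)+\sum_{k\ge1}\lambda_k\,dB_k(v)=0 .\qedhere
\]
\end{proof}

\section{The Riemann type equation with $a=u$: the state of rest and the cases $N=2$ and $N=6$}

In this section $a=u$. The flow \eqref{flow} is then $e^{tX}$, where $X(x,\hat u):=(u_0,S\hat u)$ is a linear map of $\R^{N+1}$. We use two standard facts \cite{Dor}. The inverse of an invertible Poisson operator defines a closed two-form. Also, if $\vartheta$ is Poisson and $K=\vartheta\grad H$, then
\begin{equation}\label{noether}
\vartheta_t=K'\vartheta+\vartheta K'^*
\end{equation}
holds along all local solutions, where $K'$ is the linearization of $K$.

For $N=2$ the system has a constant invertible Poisson operator on the whole of $\M$ \cite{Pav,PP}. For larger $N$, no choice of local operators could make Theorem \ref{ham} hold on the whole of $\M$.

\begin{theorem}\label{rest}
Let $N\ge3$. Let $\vartheta$ be a matrix differential operator of any order, whose coefficients are smooth functions of a finite jet of $\hat u$ near the zero jet. If $\vartheta$ satisfies \eqref{noether}, then all its coefficients vanish at the zero jet.
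\end{theorem}

\begin{proof}
Write $(i)_k:=i(i-1)\cdots(i-k+1)$. Any family of characteristics $x(\sigma,t)$ that is a polynomial of degree $N$ in $t$ gives a solution $u_k=\partial_t^{k+1}x$. The choice $x=t^N\sigma$ gives $u_k=(N)_{k+1}\,x/t^{k+1}$. The jet of this solution at $x=0$ tends to zero as $t\to\infty$.

Perturbing $x$ by $\sum_{i=0}^{N-1}t^ie_i(\sigma)$ gives the solutions $U_te$ of the linearized equation, where
\[
(U_te)_k(x)=\sum_{i=0}^{N-1}b_{ki}\,t^{i-k-1}e_i(t^{-N}x),\qquad b_{ki}:=(i)_{k+1}-(N)_{k+1}.
\]
Here $b_{ki}=(i-N)\beta_k(i)$ with $\beta_k$ a monic polynomial of degree $k$. So the matrix $(b_{ki})$ is invertible, and hence so is $U_t$.

By \eqref{noether}, the operator $\Theta:=U_t^{-1}\vartheta\,(U_t^*)^{-1}$ does not depend on $t$, for large $t$ and near $\sigma=0$. Write $\Theta_{ij}=\sum_s\Theta^s_{ij}(\sigma)\partial_\sigma^s$. Then the coefficient of $\partial_x^s$ in $\vartheta_{kl}$ at $x=0$ is
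\begin{equation}\label{growth}
\sum_{i,j}b_{ki}\,b_{lj}\,\Theta^s_{ij}(0)\;t^{N(s+1)+i+j-k-l-2}.
\end{equation}
This stays bounded as $t\to\infty$.

Fix $s$ and $\mu=i+j$, and take $l=0$. As $N\ge3$, the exponent is positive for all $k\le\mu$. Therefore
\[
\sum_i\beta_k(i)\,(i-N)(\mu-i-N)\,\Theta^s_{i,\mu-i}(0)=0,\qquad 0\le k\le\min(\mu,N-1).
\]
The index $i$ takes at most $\min(\mu,N-1)+1$ values, and the factors $i-N$ and $\mu-i-N$ are nonzero. By the Vandermonde determinant, all $\Theta^s_{ij}(0)$ vanish. So \eqref{growth} is zero, and we let $t\to\infty$.
\end{proof}

Thus the state of rest has to be removed. It is natural to ask whether the constant structure of the case $N=2$ has an analogue on the invariant region $z\ne0$, with no restriction on the derivatives.

\begin{theorem}\label{six}
The following are equivalent.
\begin{enumerate}
\item[(a)] $K=\vartheta\grad H$ for a local functional $H$ and a Poisson operator $\vartheta$ of order zero, where $\vartheta$ is an invertible matrix of smooth functions of $\hat u$ and finitely many of its derivatives, defined on all jets with $z\neq0$.
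\item[(b)] $N=2$ or $N=6$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a), and let $\omega:=\vartheta^{-1}$, viewed as a skew bilinear form on $\R^N$ depending on the jet. We first show that $\omega$ comes from a three-form on $\R^{N+1}$; compare the description of symplectic operators on loop spaces in \cite{Mok}.

Let $k\ge1$ be such that $\omega$ has no derivatives of $\hat u$ of order above $k$. Let $\Lambda(\xi;\eta,\zeta)$ be the derivative of $\omega(\eta,\zeta)$ with respect to $\partial_x^k\hat u$ in the direction $\xi$. Closedness says that the cyclic sum of $\int\omega'[\xi](\eta,\zeta)\,dx$ vanishes for all test functions, where $\omega'$ is the linearization of $\omega$. Take localized test functions with large frequencies proportional to $\lambda,\mu,\nu$, where $\lambda+\mu+\nu=0$. The leading term gives, at each jet,
\[
\lambda^k\Lambda(\xi;\eta,\zeta)+\mu^k\Lambda(\eta;\zeta,\xi)+\nu^k\Lambda(\zeta;\xi,\eta)=0 .
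\]
For $k\ge2$ the polynomials $\lambda^k,\mu^k,(\lambda+\mu)^k$ are linearly independent, so $\Lambda=0$. We may therefore take $k=1$. In that case the three values of $\Lambda$ are equal, so $\Lambda$ is totally skew.

The second derivative of $\omega$ with respect to $\hat u_x$ is then a tensor symmetric in its first two arguments and skew in its second and third. Such a tensor is zero. So $\omega$ is affine in $\hat u_x$, with totally skew linear part. Equivalently, there is a three-form $\Omega$ on $\{z\ne0\}\subset\R^{N+1}$ such that
\begin{equation}\label{three}
\omega(\eta,\zeta)=\Omega(\gamma_x,\eta,\zeta),\qquad\gamma_x=(1,\hat u_x).
\end{equation}
Since $\omega$ is invertible, $i_v\Omega$ has rank $N$ for every vector $v$ with nonzero $x$-component.

By \eqref{noether}, $\int\omega(\eta,\zeta)\,dx$ is constant on pairs of solutions of the linearized equation. In terms of loops this integral is $\int\Omega(\gamma',\tilde\eta,\tilde\zeta)\,d\sigma$, where $\tilde\eta$ and $\tilde\zeta$ are arbitrary variations of $\gamma$ transported by $e^{tX}$. Differentiating in $t$ shows that the Lie derivative $\mathcal L_X\Omega$ is annihilated by every $\gamma'$ with $x'>0$. These vectors span $\R^{N+1}$, so $\mathcal L_X\Omega=0$. Thus $\Omega$ is invariant under $e^{tX}$ for all real $t$.

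Fix a point with $z\ne0$ and any vector $v=(v_0,\dots,v_N)\neq0$. The $x$-component of $e^{tX}v$ is the polynomial $\sum_jv_jt^j/j!$, which is nonzero for some $t$. By invariance, $i_v\Omega$ has rank $N$ at the fixed point as well. So $v\mapsto i_v\Omega|_{v^\perp}$ is a nondegenerate two-form on the tangent bundle of the unit sphere $S^N$. This sphere therefore has an almost complex structure. By the theorem of Borel and Serre \cite{BS}, the only spheres of positive dimension with such a structure are $S^2$ and $S^6$. This proves (b).

Conversely, let $N=2$ or $6$. On $\{z\neq0\}$ use $\tau_0:=w/z$ in place of $\tau$ in \eqref{sub}. The resulting functions $(\tau_0,y,c,z)$ are global coordinates there. In them $X=\partial/\partial\tau_0$, and the translation in $x$ is the translation in $y$.

In these coordinates let $\Omega(v_1,v_2,v_3):=\langle v_1\times v_2,v_3\rangle$, where $\times$ is the cross product of $\R^3$ or of $\R^7$. For $N=6$ this is the $G_2$ three-form. It has constant coefficients, and the kernel of $i_v\Omega$ is $\R v$ for every $v\ne0$. Hence \eqref{three} defines an invertible matrix that does not depend on $x$. The two-form $\int\omega\,dx$ is closed, being the transgression of a closed form.

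The constant two-form $i_X\Omega$ does not contain $d\tau_0$, so each of its terms contains $dz$ or some $dc_j$. Thus $i_X\Omega=d\alpha$ for a one-form $\alpha$ with coefficients linear in $(c,z)$. Put $H:=\int\gamma^*\alpha$. Since $K=X-u\gamma_x$, we have
\[
dH(\eta)=\int\Omega(X,\eta,\gamma_x)\,dx=\int\omega(K,\eta)\,dx .
\]
This is the representation required in (a).
\end{proof}

\section{Conclusion}

For every $N\ge2$ and every smooth velocity, the periodic system \eqref{sys} is bi-Hamiltonian with local operators on an open dense invariant set, and it is Liouville integrable at generic points. This proves on $\M_0$ the bi-Hamiltonian property asserted in \cite{PP}, and it adds locality of the operators and completeness of the integrals. For $a=u$ and $N\ge3$ an exceptional set cannot be avoided. The order zero structure of the case $N=2$ has an analogue on the whole region $z\ne0$ only for $N=6$.

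Several questions are left open. For odd $N$ our complete family contains the nonlocal integrals $B_k$, and we do not know whether local ones can replace them. We have not decided whether the $\vartheta_f$ are compatible with the nonlocal operators of \cite{PP,PAPP}, and we make no claim about Lax representations for general $a$. It is also open whether operators of positive order can be nondegenerate on the whole region $z\neq0$ when $N\ne2,6$.

\end{document}
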